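\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\poly}{poly}

\title{Parameterized Algorithms for MILPs with Small Treedepth\\ and Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed-integer linear programs (MILPs) with integer data are fixed-parameter tractable in the treedepth and the largest coefficient of the constraint matrix. Exact algorithms need the second parameter, since a single row encodes Subset Sum. Solvers, however, accept a value as integral once it is within a tolerance $\eps$ of an integer.

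We show that under this convention no bound on the coefficients is needed. For a feasible MILP of dual treedepth $d$ and encoding length $L$, we find in time $f(d,\eps)\poly(L)$ a point that satisfies all linear constraints exactly, costs at most the optimum, and is integral up to $\eps$. For fixed $d$, a second algorithm runs in time polynomial in $L$ and $1/\eps$.

The main ingredient is a recurrence theorem for nearly integral kernel vectors. It takes the place of Graver basis bounds and is independent of the entries of the matrix.

We also show that dual treedepth is the right parameter. Tolerance $1/20$ is NP-hard for primal treedepth three, and for every subgraph-closed class of dual graphs of unbounded treedepth.
\end{abstract}

\section{Introduction}
Two classical results give tractable cases of integer linear programming. Lenstra~\cite{Len} solved programs with few integer variables and arbitrary coefficients. Papadimitriou~\cite{Pap} solved programs with few constraints and small coefficients. The second result has grown into a theory of sparse programs, which covers $n$-fold, tree-fold and stochastic programs and is phrased in terms of treedepth.

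The \emph{treedepth} of a graph is the least height, counted in vertices, of a rooted forest on its vertex set in which the two ends of every edge lie on a common root-leaf path. The \emph{dual graph} $G_D(A)$ of a matrix $A$ joins two rows if they have non-zero entries in a common column, and the \emph{primal graph} is $G_D(A^\intercal)$. Their treedepths are denoted $\td_D(A)$ and $\td_P(A)$. A problem is \emph{fixed-parameter tractable} (FPT) in $k$ if instances of length $L$ can be solved in time $f(k)\poly(L)$ for a computable $f$. Integer programming is FPT in $\|A\|_\infty$ and $\min\{\td_P(A),\td_D(A)\}$~\cite{KLO,EHK}. By bounding the denominators of vertices, Brand, Kouteck\'y and Ordyniak~\cite{BKO} proved the same for the mixed problem
\begin{equation}\label{MILP}
\min\{\ve c\ve x \mid A\ve x=\ve b,\ \ve l\le\ve x\le\ve u,\ \ve x\in\R^n,\ x_j\in\Z\text{ for } j\in I\}\tag{MILP}
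\end{equation}
with integer data.

The parameter $\|A\|_\infty$ is a severe restriction. It excludes weights, processing times and big-$M$ constants from the matrix. It also cannot be dropped, because one row encodes Subset Sum. Even with $\|A\|_\infty=1$ and constant dual treedepth, the problem becomes NP-hard when $\ve b,\ve l,\ve u$ may be fractional~\cite{BKLO}.

These obstacles concern exact integrality, whereas solvers work with an integrality tolerance. Call $\ve x$ \emph{$\eps$-integral} if $x_j$ is within $\eps$ of an integer for every $j\in I$. An \emph{$\eps$-solution} is an $\eps$-integral point that satisfies $A\ve x=\ve b$ and $\ve l\le\ve x\le\ve u$ exactly. To \emph{solve \eqref{MILP} with tolerance $\eps$} is to return an $\eps$-solution with $\ve c\ve x\le\OPT$, or to report correctly that \eqref{MILP} is infeasible. Here $\OPT$ is the exact optimum, or $\infty$ if there is none. From now on all data are arbitrary rationals, written in binary with total length $L$. Our main result is that the tolerance can replace the largest coefficient as a parameter.

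\begin{theorem}\label{thm:main}
\eqref{MILP} can be solved with tolerance $\eps$ in deterministic time $f(\td_D(A),\eps)\poly(L)$, for a computable function $f$.
\end{theorem}

Inequalities and explicitly given separable piecewise linear convex objectives are covered, as they increase $\td_D(A)$ by at most one. The proof also allows the innermost blocks to be linear programs of any size and structure, provided that each has few integer variables.

The exact algorithms split the difference of two solutions into short integral kernel vectors. Without a coefficient bound, there is no bound on the lengths of such vectors, on proximity, or on denominators. We prove that something else survives: one can follow any kernel direction, by a nearly integral step, for a large set of step lengths. Write $\ve w\sqsubseteq\ve g$ if each $w_j$ lies between $0$ and $g_j$.

\begin{theorem}\label{thm:rec}
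For all $d,r$ and $\rho>0$ there is a $\beta>0$ with the following property. Let $\td_D(A)\le d$, let $\ve g$ be a real vector in $\ker A$, and let $M$ be any matrix with $r$ rows. Then, for all $t$ in a subset of $[0,1]$ of measure at least $\beta$, there is a $\rho$-integral $\ve w\in\ker A$ with $\ve w\sqsubseteq\ve g$ and $M\ve w=tM\ve g$.
\end{theorem}

Sums of many sets of positive measure contain intervals. We use this to show that a bounded number of well-chosen blocks can absorb every small error in the linking constraints \emph{exactly}. The other blocks then only have to be treated with constant precision.

Rounding an $\eps$-solution can change a row by $\eps$ times its $\ell_1$-norm, so for long rows one wants $\eps$ to decrease with $n$. This is possible too.

\begin{theorem}\label{thm:fptas}
\eqref{MILP} can be solved with tolerance $\eps$ in time $(n/\eps)^{f(\td_D(A))}\poly(L)$.
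\end{theorem}

We may assume that integer variables have integer bounds. Using tolerance $\eps/n$ and rounding gives the following.

\begin{corollary}\label{cor:aug}
If \eqref{MILP} is feasible, then in time $(n/\eps)^{f(\td_D(A))}\poly(L)$ one can find $\ve l\le\ve x\le\ve u$, integral on $I$, such that $\ve c\ve x\le\OPT+\eps\|\ve c\|_\infty$ and each row $i$ is violated by at most $\eps\max_{j\in I}|A_{ij}|$.
\end{corollary}

With small coefficients, primal and dual treedepth both give tractability. With a tolerance they behave differently.

\begin{theorem}\label{thm:hard}
Solving \eqref{MILP} with tolerance $1/20$ is NP-hard when $\td_P(A)\le3$, and also when $G_D(A)$ is a path.
\end{theorem}

A subgraph-closed class of unbounded treedepth contains all paths, so we obtain a dichotomy.

\begin{corollary}
Let $\mathcal G$ be a subgraph-closed class of graphs, and assume $\mathrm P\ne\mathrm{NP}$. MILPs with $G_D(A)\in\mathcal G$ can be solved in polynomial time for every fixed tolerance if and only if $\mathcal G$ has bounded treedepth.
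\end{corollary}

Finally, the running times of Theorems~\ref{thm:main} and~\ref{thm:fptas} cannot be merged in the strongest way.

\begin{lemma}\label{lem:w1}
Unless $\mathrm{FPT}=\mathrm W[1]$, \eqref{MILP} cannot be solved with tolerance $\eps$ in time $f(\td_D(A))\poly(L,1/\eps)$.
\end{lemma}

\subsection*{Related Work}
Several exact FPT algorithms allow large entries in the linking part of the matrix~\cite{CKLPP,ER,Lig}, and 4-block programs were recently shown to be FPT~\cite{KLL,JOW}. All of these results need small entries in the diagonal blocks.

The closest work is by Brinkop, Chen, Chen, Jansen and Zhang~\cite{BCCJZ}. In FPT time they find integer points of cost at most $\OPT$ that violate each row by at most $\eps\|A\|_\infty$, for programs with few rows and for $n$-fold programs with small variable domains. For non-negative $n$-fold programs they obtain a relative violation. Our results apply to any depth, any signs, any domains and continuous variables. On their special cases, Corollary~\ref{cor:aug} is weaker in two respects: its exponent depends on the treedepth, and it has an additive error in the cost. Bienstock and Mu\~noz~\cite{BM} treat bounded treewidth with variables in $[0,1]$, violating each constraint by $\eps$ times its $\ell_1$-norm. Dadush~\cite{Dad} approximates integer programs with few variables.

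Our proofs borrow several ideas. Lemma~\ref{lem:select} groups vectors by cubes and keeps only the counts integral, as in~\cite{BCCJZ}. It uses basic solutions as in~\cite{CEHRW}, and it patches alternating cycles as in~\cite{GRSZ}. The relation between small circuits and treedepth that appears in Section~\ref{sec:small} was studied in~\cite{BKKPS}. Our hardness proof uses the encoding by primes known from~\cite{Lag,GO}.

\section{Preliminaries}
Vectors are set in boldface, $[m]=\{1,\dots,m\}$, and $|T|$ is the Lebesgue measure of a Borel set $T\subseteq\R$. Sums of sets are Minkowski sums, and for a positive integer $C$ we write $C*U$ for the sum of $C$ copies of $U$. The letter $f$ stands for a computable function of the parameters and may change between occurrences. We assume that $1/\eps\ge3$ is an integer.

\subsection{Structured Systems}
A \emph{system} is an instance of \eqref{MILP} without an objective. Its \emph{relaxation} is the polytope obtained by dropping integrality.

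\begin{definition}
A system is \emph{$(0,k)$-structured} if it has at most $k$ integer variables. It is \emph{$(h,k)$-structured} if deleting at most $k$ \emph{linking rows} leaves $(h-1,k)$-structured systems on disjoint sets of variables. These are its \emph{bricks}.
\end{definition}

A system with $\td_D(A)\le d$ is $(d+1,1)$-structured, and the decomposition can be found in FPT time~\cite{RRSS}. We use two closure properties.
\begin{enumerate}
\item[(C1)] Take $m$ systems that are $(h,k)$-structured, and add $k'$ new rows, which may contain new continuous variables. The result is $(h,mk+k')$-structured.
\item[(C2)] The $\tau$-solutions of an $(h,k)$-structured system are the projections of the exact solutions of another one. Indeed, make each integer variable $x_j$ continuous, and add to its innermost brick a row $x_j=z_j+e_j$ with $z_j\in\Z$ and $|e_j|\le\tau$.
\end{enumerate}
By (C2), an algorithm that finds an $\eps$-solution whenever a solution exists also finds a $(\tau+\eps)$-solution whenever a $\tau$-solution exists.

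\subsection{Reducing Optimization to Feasibility}\label{sec:opt}
It suffices to find an $\eps$-solution of a system whenever it has a solution. To see this, add the row $\ve c\ve x\le T$, with a slack variable, and bisect on $T$. A failure proves $T<\OPT$. After $\poly(L,\log(1/\eps))$ steps we have either proved infeasibility or found an $\eps$-solution whose cost exceeds $\OPT$ by at most an exponentially small amount. Let $z_j$ be the integer nearest to $x_j$. Minimize $\ve c\ve x$ over the relaxation subject to $|x_j-z_j|\le\eps$ for $j\in I$. This minimum and $\OPT$ are rationals of polynomial length. With enough bisection steps, the minimum is therefore at most $\OPT$.

\subsection{Tools}
Systems with $k$ integer variables can be solved exactly in time $f(k)\poly(L)$~\cite{Len}. We need three further results.

\emph{Frames}~\cite{AK}. A \emph{frame}, or $2$-approximate barycentric spanner, of a compact set $\Delta\subseteq\R^k$ is a linearly independent subset of $\Delta$ such that every element of $\Delta$ is a combination of it with coefficients in $[-2,2]$. A frame can be found with $f(k)$ linear optimizations over $\Delta$.

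\emph{The Steinitz lemma}~\cite{GS}. Vectors of norm at most $1$ in a $k$-dimensional normed space that sum to zero can be ordered so that all prefix sums have norm at most $k$.

\emph{The Stromquist--Woodall theorem}~\cite{SW}. Given $k$ finite non-atomic measures on an interval and $\lambda\in[0,1]$, some union of at most $k$ subintervals carries exactly a $\lambda$-fraction of each measure.

\section{Nearly Integral Kernel Vectors}
This section contains existence statements only. Its constants are computable, but none of the sets or vectors in it has to be computed.

\subsection{Recurrence}
\begin{definition}
Fix a linear map $M$ on $\R^n$ and let $U\subseteq\R^n$. A vector $\ve d$ is \emph{$\beta$-traced by $U$} if there are a Borel set $T\subseteq[0,1]$ with $|T|\ge\beta$ and a map $\ve w\colon T\to\R^n$ such that, for all $t\le t'$ in $T$,
\[
\ve w(t')-\ve w(t)\in U\qquad\text{and}\qquad M\bigl(\ve w(t')-\ve w(t)\bigr)=(t'-t)\ve d .
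\]
\end{definition}

In this case $\ve0\in U$, and we may replace $U$ by $U\cap M^{-1}([0,1]\ve d)$. Moreover, $\lambda\ve d$ is $(\beta/2)$-traced by $U$ for every $\lambda\in(0,1]$. Indeed, some interval of length $\lambda$ meets $T$ in measure at least $\lambda\beta/2$, and we rescale it.

The next lemma is the heart of the proof. Its constants do not depend on the number of summands.

\begin{lemma}\label{lem:sum}
For every $k$ there is an integer $C_k$, and for every $\beta>0$ a number $\beta_k>0$, such that the following holds for every $M$. If $\ve d_1,\dots,\ve d_m$ span a space of dimension at most $k$ and each $\ve d_i$ is $\beta$-traced by $U_i$, then $\ve d=\sum_i\ve d_i$ is $\beta_k$-traced by $\sum_i C_k*U_i$.
\end{lemma}

\begin{proof}
The zero vector is traced by a constant map, so let $\ve d\ne\ve0$. We use induction on $k$.

Let $k=1$. Write $\ve d_i=\alpha_i\ve d$, and let $\alpha\ge1$ be the sum of the positive $\alpha_i$. For $\alpha_i>0$, the vector $(\alpha_i/\alpha)\ve d$ is $(\beta/2)$-traced by $U_i$. After rescaling time, we get a compact set $T_i\subseteq[0,\alpha_i/\alpha]$ of measure at least $\beta\alpha_i/(4\alpha)$ on which the image of the trace moves with velocity $\ve d$. Lay the sets $T_i$ end to end, identifying the maximum of each with the minimum of the next, and concatenate the traces. Every increment is a sum of at most one increment from each trace. So $\ve d$ is $(\beta/4)$-traced by $\sum_iU_i$.

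Now let the span have dimension $k\ge2$, and put $C=C_{k-1}$. Choose a linear functional $\varphi$ that vanishes on $\ve d$ but not on the whole span. Let $V$ be its kernel within the span, so $\dim V=k-1$.

\emph{Splitting into stars.} Represent the $\ve d_i$ with $\varphi(\ve d_i)>0$ by consecutive intervals of lengths $\varphi(\ve d_i)$, starting at $0$. Do the same for those with $\varphi(\ve d_i)<0$, using lengths $|\varphi(\ve d_i)|$. Both families tile the same interval. Cut it into segments from left to right as follows. Two intervals, one from each family, cover the points just to the right of the last cut. Make the next cut at the later of their right endpoints. Then each segment lies inside one interval, and each interval overlaps at most two segments.

The cuts split each $\ve d_i$ proportionally into at most two pieces. A segment carries one piece $\ve v$ from one family and pieces $\ve p_1,\ve p_2,\dots$ from the other. The numbers $\varphi(\ve p_a)$ have a common sign and sum to $-\varphi(\ve v)$. Hence $\ve e=\ve v+\sum_a\ve p_a$ lies in $V$. Let $U_{\ve v}$ and $U'_a$ be the sets $U_i$ that belong to these pieces, where $U'_a$ is restricted to $M^{-1}([0,1]\ve p_a)$. Each piece is $(\beta/2)$-traced by its set.

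\emph{Tracing one star.} Let $\pi$ be the projection along $\ve v$ onto $\ker\varphi$. The vectors $\pi\ve p_a$ lie in $V$ and sum to $\ve e$. The induction hypothesis for the map $\pi M$ gives a trace $(T,\ve w)$ of $\ve e$ by $\sum_aC*U'_a$. Put $\mu(t)=-\varphi(M\ve w(t))/\varphi(\ve v)$. For $t\le t'$ in $T$,
\[
M\bigl(\ve w(t')-\ve w(t)\bigr)=(t'-t)\ve e-\bigl(\mu(t')-\mu(t)\bigr)\ve v .
\]
The left side is a combination of the $\ve p_a$ with coefficients in $[0,C]$. Therefore $0\le\mu(t')-\mu(t)\le C$.

Let $(T',\ve w')$ trace $\ve v$ by $U_{\ve v}$. For a uniformly random shift $s$ from a suitable interval of length $C+1$, every $t\in T$ satisfies $\mu(t)+s\in T'$ with probability $|T'|/(C+1)$. So for some $s$ this holds on a subset of $T$ of measure at least $|T||T'|/(C+1)$. On this subset, $\ve w(t)+\ve w'(\mu(t)+s)$ traces $\ve e$, for the map $M$, by $U_{\ve v}+\sum_aC*U'_a$.

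\emph{Adding up the stars.} The vectors $\ve e$ of all segments, together with the $\ve d_i$ on which $\varphi$ vanishes, lie in $V$ and sum to $\ve d$. A second application of the induction hypothesis proves the lemma with $C_k=2C^2$.
\end{proof}

Consider a collection of bricks and a matrix $M$ on their variables. Write $\ve x^i$ for the restriction of $\ve x$ to brick $i$, padded with zeros, and $\ve x^S=\sum_{i\in S}\ve x^i$. A \emph{direction} is a real vector in the kernel of all rows of all bricks. A \emph{$\rho$-move along} a direction $\ve g$ is a $\rho$-integral direction $\ve w\sqsubseteq\ve g$ such that $M\ve w^i\in[0,1]M\ve g^i$ for every brick $i$.

\begin{lemma}\label{lem:rec}
If all bricks are $(h,k)$-structured and $M$ has $r$ rows, then for every direction $\ve g$ the vector $M\ve g$ is $\beta$-traced by the $\rho$-moves along $\ve g$, where $\beta=\beta(h,k,r,\rho)>0$.
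\end{lemma}

\begin{proof}
We use induction on $h$. Let $C=C_r$ and $\ve g_i=\ve g^i/C$, and let $U_i$ be the set of $(\rho/C)$-integral directions $\ve w\sqsubseteq\ve g_i$. We first show that $M\ve g_i$ is $\beta'$-traced by $U_i$, for some $\beta'=\beta'(h,k,r,\rho)$.

If $h=0$, divide $[0,1)^k$ into $\lceil C/\rho\rceil^k$ equal cubes. Classify $t\in[0,1]$ by the cube containing the fractional parts of the integer variables of $t\ve g_i$. Take a class of largest measure and $\ve w(t)=t\ve g_i$. If $h\ge1$, apply the induction hypothesis to the bricks of brick $i$, with tolerance $\rho/C$ and with the linking rows of brick $i$ appended to $M$. These rows vanish on $\ve g_i$, and hence on all increments of the trace. So the increments lie in $U_i$.

Restrict $U_i$ to $M^{-1}([0,1]M\ve g_i)$. Then every element of $\sum_iC*U_i$ is a $\rho$-move along $\ve g$. By Lemma~\ref{lem:sum} this set traces $M\ve g/C$. Dividing all times by $C$ gives a trace of $M\ve g$.
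\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Apply Lemma~\ref{lem:rec} with $A$ as the only brick, and let $(T,\ve w)$ be the trace. Choose $t_0\in T$ with at least half of the measure of $T$ to its right. Take the vectors $\ve w(t)-\ve w(t_0)$ for $t\ge t_0$ in $T$.
\end{proof}

A move $\ve w$ along $\ve g$ has \emph{length} $t\in[0,1]$ if $M\ve w=tM\ve g$. Let $R(\ve g)$ be the set of lengths of $\rho$-moves along $\ve g$. Call a set \emph{$\beta$-recurrent} if it contains $|t-t'|$ for all $t,t'$ in some Borel set $T\subseteq[0,1]$ with $|T|\ge\beta$. By Lemma~\ref{lem:rec}, $R(\ve g)$ is $\beta$-recurrent.

\subsection{Filling the Gaps}
A recurrent set may have gaps at many scales. We close them by adding several sets, using the usual Fourier argument for local limit theorems.

\begin{lemma}\label{lem:solid}
For every $\gamma>0$ there is an $N$ such that $\frac12\in\sum_{a=1}^N(X_a-X_a)$ for all Borel sets $X_1,\dots,X_N\subseteq[0,1]$ of measure at least $\gamma$.
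\end{lemma}

\begin{proof}
Let $\psi_a$ be the characteristic function of the uniform distribution on $X_a$, and let $F=\prod_a|\psi_a|^2$. Choose $x_a,x_a'$ uniformly and independently from $X_a$. The sum $\sum_a(x_a-x'_a)$ has a continuous density, given by a convolution, which vanishes outside $\sum_a(X_a-X_a)$. Its value at $\frac12$ is $\frac1{2\pi}\int F(\xi)\cos(\xi/2)\,d\xi$. We show that this integral is positive.

On $[-1,1]$ the integrand is non-negative. Since $|\psi_a(\xi)|^2\ge1-\xi^2/2$, it is at least $1/4$ for $|\xi|\le N^{-1/2}$. So $[-1,1]$ contributes at least $N^{-1/2}/2$.

Let $|\xi|\ge1$. For any phase $\omega$, the $x\in[0,1]$ for which $\xi x-\omega$ is within $\gamma/10$ of $2\pi\Z$ have measure at most $\gamma/2$. Hence $|\psi_a(\xi)|\le\vartheta:=(1+\cos(\gamma/10))/2<1$. By Plancherel's theorem, $\int|\psi_1|^2\le2\pi/\gamma$. So the range $|\xi|\ge1$ contributes at most $2\pi\vartheta^{2N-2}/\gamma$ in absolute value. For large $N$ this is less than $N^{-1/2}/2$.
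\end{proof}

In the next lemma it is essential that $N$ does not depend on $m$.

\begin{lemma}\label{lem:fill}
There are $N=N(\beta,\kappa)$ and $\sigma=\sigma(\beta,m)>0$ such that the following holds. For any at most $m$ sets $R_j$ that are $\beta$-recurrent, there is an $s\in[\sigma,1]\cap\bigcap_jR_j$ with this property. Given disjoint index sets $\Lambda_1,\dots,\Lambda_N$ of size at most $\kappa$ and numbers $e_j\in[-\sigma,\sigma]$, there are $t_1,\dots,t_N\in[-2,2]$ with
\[
\sum_{a}t_a=1\qquad\text{and}\qquad s+t_ae_j\in R_j+R_j\quad\text{for all }a\in[N],\ j\in\Lambda_a .
\]
\end{lemma}

\begin{proof}
Fix an integer $q>3(4/\beta)^m$ and put $\sigma=1/(2q)$. Let $T_j$ witness that $R_j$ is recurrent. Cut $[0,1]$ into $q$ equal cells, and remove from $T_j$ the cells in which its density is below $\beta/2$. Measure at least $\beta/2$ remains. By averaging over independent uniform shifts $o_j\in[-1,1]$, we find shifts for which $\{t\in[0,1]\mid t+o_j\in T_j\text{ for all }j\}$ has measure at least $(\beta/4)^m>3/q$. Choose $r_0<r_1<r_2$ in this set with both gaps at least $1/q$. Then $s=r_2-r_0$ lies in every $R_j$.

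Let $Y_j$ be the part of $T_j$ in the cell of $r_1+o_j$. It has measure at least $\beta/(2q)$ and lies between $r_0+o_j$ and $r_2+o_j$. For $y,y'\in Y_j$,
\[
s+y-y'=\bigl(y-(r_0+o_j)\bigr)+\bigl((r_2+o_j)-y'\bigr)\in R_j+R_j .
\]
Choose $c_j$ uniformly and independently from the interval of length $3/q$ concentric with this cell. For each $x\in[0,1]$ we have $c_j+2xe_j\in Y_j$ with probability at least $\beta/6$. Since the $\Lambda_a$ are disjoint, we can fix the $c_j$ so that every set
\[
X_a=\{x\in[0,1]\mid c_j+2xe_j\in Y_j\text{ for all }j\in\Lambda_a\}
\]
has measure at least $\gamma=(\beta/6)^\kappa$. Lemma~\ref{lem:solid} provides $N$ and points $x_a,x'_a\in X_a$ with $\sum_a(x_a-x'_a)=\frac12$. Put $t_a=2(x_a-x'_a)$. Then $t_ae_j\in Y_j-Y_j$ for $j\in\Lambda_a$.
\end{proof}

\section{The Fixed-Parameter Algorithm}
We show by induction on $h$ how to find an $\eps$-solution of a feasible $(h,k)$-structured system. For $h=0$ we use Lenstra's algorithm. Let $h\ge1$, let $M\ve x=\ve b^0$ be the linking rows, and let $K\ne\emptyset$ be the relaxation. We fix the following constants, in this order:
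\[
\tau=\frac\eps4,\qquad\rho=\frac{\tau}{4k+1},\qquad\beta=\beta(h-1,k,k,\rho),\qquad N=N(\beta,2k),\qquad\sigma=\sigma(\beta,2kN+1).
\]
All moves below are $\rho$-moves. A \emph{$\tau$-solution of} a set $S$ of bricks is a $\tau$-integral vector $\ve x$ on these bricks that satisfies their rows and bounds. Its \emph{load} is $M\ve x$.

\subsection{Absorbers and Bulk}
For a set $S$ of bricks let $\Delta_S=\{M(\ve y-\ve y')^S\mid\ve y,\ve y'\in K\}$. We can optimize over these sets by linear programming.

Start with the set $B$ of all bricks. For $a=1,\dots,N$, compute a frame $F_a$ of $\bigcup_{i\in B}\Delta_{\{i\}}$, and remove from $B$ the at most $k$ bricks that supply its vectors. The removed bricks form the set $J$ of \emph{absorbers}, so $|J|\le kN$. What remains of $B$ is the \emph{bulk}. Next, compute a frame $V$ of $\bigcup_{i\in B}\Delta_{\{i\}}$ and a frame $Z$ of $\Delta_B$. Thus $V$ measures how far the load of one bulk brick can vary, and $Z$ how far their total load can vary. Let $\|\cdot\|_V$ and $\|\cdot\|_Z$ be the maximum norms of the coordinates in these frames, taken to be infinite outside their spans.

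Let $Q=\{M\ve y^B\mid\ve y\in K\}$. A vector $\ve p$ is \emph{$\theta$-central} if $\ve p+\theta(\ve p-\ve q)\in Q$ for all $\ve q\in Q$. Put
\[
\theta=\frac{\sigma}{16k},\qquad\eta=\frac{\sigma\theta}{8k^2N(1+\theta)},\qquad\delta=\frac{\eta}{40k^3N^2}.
\]

Both lemmas below use the following observation. Let $\ve x$ satisfy the rows and bounds of some bricks, and let $\ve g_0,\ve g_1,\dots$ be directions on these bricks. Suppose that on each brick $i$, every $\ve g_j^i$ is a non-negative combination of vectors $(\ve y-\ve x)^i$ with $\ve y\in K$, and that the coefficients, summed over all $j$, total at most $\frac12$. Then adding up to two moves along each $\ve g_j$ keeps $\ve x$ within the rows and bounds. Indeed, the box $[\ve l-\ve x,\ve u-\ve x]$ is convex and closed under passing from $\ve g$ to any $\ve w\sqsubseteq\ve g$.

\begin{lemma}\label{lem:absorb}
Suppose that $J$ has a $2\tau$-solution $\hat{\ve x}$ with load $\ve b^0-\hat{\ve p}$, where $\hat{\ve p}$ is $\theta$-central. Then for every $\ve e$ with $\|\ve e\|_V\le\eta$, the set $J$ has a $3\tau$-solution with load $\ve b^0-\hat{\ve p}+\ve e$.
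\end{lemma}

\begin{proof}
Each vector of each $F_a$ has the form $M(\ve y-\ve y')^i$ with $\ve y,\ve y'\in K$ and $i\in J$. List all these points as $\ve y_1,\dots,\ve y_m$, with their bricks $i_1,\dots,i_m$. Then $m\le2kN$. If $m=0$, then $V$ is empty and $\ve e=\ve0$, so assume $m>0$. Let $\Lambda_a$ be the set of indices coming from $F_a$.

Let $\bar{\ve y}$ be the average of the $\ve y_j$. By centrality there is a $\ve y_0\in K$ with $M\ve y_0^B=\hat{\ve p}+\theta(\hat{\ve p}-M\bar{\ve y}^B)$. Every $\ve y\in K$ satisfies $M(\ve y-\hat{\ve x})^J=\hat{\ve p}-M\ve y^B$. Therefore
\[
\ve g=\frac{(\ve y_0-\hat{\ve x})^J+\theta(\bar{\ve y}-\hat{\ve x})^J}{2(1+\theta)}\qquad\text{satisfies}\qquad M\ve g=\ve0 .
\]
Put $\omega=\theta/(2(1+\theta)m)$, let $\ve g_j=\omega(\ve y_j-\hat{\ve x})^{i_j}$ for $j\in[m]$, and let $\ve g_0=\ve g-\sum_j\ve g_j$. These directions satisfy the hypothesis of the observation.

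Each vector of $V$ is a combination of $F_a$ with coefficients in $[-2,2]$. So for every $a$ we can write $\ve e=\sum_{j\in\Lambda_a}e_jM\ve g_j$ with $|e_j|\le2k\eta/\omega\le\sigma$. Apply Lemma~\ref{lem:fill} to $R(\ve g_0),\dots,R(\ve g_m)$. Add to $\hat{\ve x}$ a move of length $s$ along $\ve g_0$ and, for each $a$ and $j\in\Lambda_a$, two moves of total length $s+t_ae_j$ along $\ve g_j$. The load changes by $sM\ve g+\sum_at_a\ve e=\ve e$. An absorber supplies only one frame, so it takes part in at most $4k+1$ moves. The tolerance thus grows by at most $\tau$.
\end{proof}

\begin{lemma}\label{lem:bulk}
If the system has a solution, then there is a $\ve p^\circ\in Q$ such that:
\begin{enumerate}
\item[(i)] $J$ has a $\tau$-solution with load $\ve b^0-\ve p^\circ$;
\item[(ii)] every $\ve p$ with $\|\ve p-\ve p^\circ\|_Z\le\delta$ is $\theta$-central;
\item[(iii)] for every such $\ve p$, the bulk has a $\tau$-solution $\ve x$ with $\|M\ve x-\ve p\|_V\le\eta/2$ and with $\|M(\ve x-\ve y)^i\|_V\le4$ for all $i\in B$ and $\ve y\in K$.
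\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ve x^*$ be a solution. If $Z$ is empty, then $Q$ is a single point and $\ve x^*$ proves the lemma. Otherwise write the vectors of $Z$ as $\ve z_j=M(\ve y_j^+-\ve y_j^-)^B$ for $j\in[k']$, where $k'\le k$.

We first divide the bulk into $N$ similar groups. To each $i\in B$ assign the tuple $\bigl(M(\ve y_j^+-\ve y_j^-)^i\bigr)_{j\in[k']}$. In $V$-coordinates this is a vector of dimension at most $k^2$ with entries in $[-2,2]$. Subtract the mean of these vectors and order them by the Steinitz lemma, so that all prefix sums have norm at most $4k^2$. Cut this order into consecutive, possibly empty groups $G_1,\dots,G_N$ whose sizes differ by at most one. Then $\ve z_{a,j}=M(\ve y_j^+-\ve y_j^-)^{G_a}$ satisfies
\begin{equation}\label{eq:groups}
\|\ve z_{a,j}-\ve z_j/N\|_V\le8k^2+2\le10k^2 .
\end{equation}

Put $\omega=1/(4k')$ and consider the directions
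\[
\ve g_0=\omega\sum_{j,\pm}(\ve y_j^\pm-\ve x^*)^J,\qquad\ve g_{a,j}^\pm=\omega(\ve y_j^\pm-\ve x^*)^{G_a}.
\]
They satisfy the hypothesis of the observation. Apply Lemma~\ref{lem:fill} to their sets of lengths to obtain $s$. Let $\ve y^\circ=\ve x^*+s\omega\sum_{j,\pm}(\ve y_j^\pm-\ve x^*)\in K$ and $\ve p^\circ=M(\ve y^\circ)^B$. Adding a move of length $s$ along $\ve g_0$ to $(\ve x^*)^J$ proves (i).

Each $\ve y_j^\pm$ has weight at least $\sigma/(4k)$ in the convex combination $\ve y^\circ$. Shifting weight between $\ve y_j^+$ and $\ve y_j^-$ shows that $Q$ contains the $Z$-ball of radius $\sigma/(4k)$ around $\ve p^\circ$. Since $\delta\le\sigma/(8k)$ and $Q$ has $Z$-diameter at most $2$, (ii) follows.

For (iii), write $\ve p=\ve p^\circ+\sum_je_j\ve z_j$ with $|e_j|\le\delta$. In Lemma~\ref{lem:fill}, let $\Lambda_a$ consist of the directions $\ve g_{a,j}^\pm$, and give them the numbers $\pm Ne_j/\omega$. These have absolute value at most $4kN\delta\le\sigma$. Adding the resulting moves to $(\ve x^*)^B$ gives a vector $\ve x$ with
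\[
M\ve x=\ve p^\circ+\sum_at_a\sum_jNe_j\ve z_{a,j},\qquad\text{so}\qquad M\ve x-\ve p=\sum_{a,j}t_ae_j(N\ve z_{a,j}-\ve z_j).
\]
By \eqref{eq:groups}, the last vector has $V$-norm at most $20k^3N^2\delta=\eta/2$. Each brick takes part in at most $4k'$ moves, so $\ve x$ is a $\tau$-solution. By the definition of a move, each of them changes the load of the brick by at most $2\omega$ in the $V$-norm. Hence $\|M(\ve x-\ve x^*)^i\|_V\le2$. Finally, $\|M(\ve x^*-\ve y)^i\|_V\le2$ for all $\ve y\in K$.
\end{proof}

\subsection{Selecting Solutions for the Bulk}
It remains to hit a target with the bulk, up to the constant error $\eta$. We can access the bricks only through recursive calls. To stay within FPT time, we must make only polylogarithmically many calls per brick. All norms in this subsection are maximum norms unless stated otherwise.

\begin{lemma}\label{lem:select}
Let $S_1,\dots,S_m\subseteq[-4,4]^k$ be unknown sets. Given $i$, a cube and a halfspace, an oracle either returns a point in their intersection or fails. It does not fail if this intersection meets $S_i$. Suppose that some point of $\sum_iS_i$ is within $\eta/2$ of a given $\ve p$. Then we can find returned points, one for each $i$, whose sum is within $\eta$ of $\ve p$. This takes $f\cdot(\log2m)^f$ calls for each $i$ and FPT additional time, where $f=f(k,\eta)$.
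\end{lemma}

\begin{proof}
Add the known set $[-\eta/2,\eta/2]^k$ as one more $S_i$. We may then assume that $\ve p=\sum_i\ve s_i^*$ with $\ve s_i^*\in S_i$, and we aim for distance $\eta/2$.

Divide $[-4,4]^k$ into cubes of side $\zeta\le\eta/(32k^2)$. Query every cube for every $i$ and \emph{store} the answers. The \emph{type} of $i$ is the set of cubes for which the oracle succeeded. It includes a cube containing $\ve s_i^*$, and later queries for $i$ use only cubes of its type. Let $D$ be the number of pairs of a type and a cube. A \emph{selection} chooses one returned point for each $i$. Its \emph{profile} in $\Z^D\times\R^k$ consists of its \emph{counts}, which record how many indices of each type choose each cube, and the sum of the chosen points. The points $\ve s_i^*$ likewise have a profile $(\ve\nu^*,\ve p)$. Put $\gamma=\eta/(144(D+k))$.

\emph{Testing a count vector.} Given an integer vector $\ve\nu\in[0,m]^D$, we find either a \emph{cut}, meaning a vector $\ve\pi$ with $\ve\pi\ve\nu^*<\ve\pi\ve\nu$, or a convex combination of profiles of selections within $\ell_1$-distance $4\gamma$ of $(\ve\nu,\ve p)$.

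Run the ellipsoid method~\cite{GLS} on the vectors $\ve\omega=(\ve\pi,\ve\xi)\in[-1,1]^{D+k}$. At the current $\ve\omega$, binary search with halfspaces normal to $\ve\xi$, for each $i$ and each cube, gives a selection whose profile $\ve W$ satisfies $\ve\omega\ve W\ge\ve\omega(\ve\nu^*,\ve p)-\gamma/2$. If
\begin{equation}\label{eq:margin}
\ve\omega\bigl((\ve\nu,\ve p)-\ve W\bigr)\ge\gamma,
\end{equation}
then $\ve\pi$ is a cut. Otherwise pass \eqref{eq:margin} to the ellipsoid method as a violated inequality. Suppose that $(\ve\nu,\ve p)$ has $\ell_1$-distance more than $4\gamma$ from the convex hull of the profiles collected so far. Then some $\ve\omega\in[-1,1]^{D+k}$ satisfies all collected inequalities with right side $4\gamma$. A cube of side $\Omega(\gamma/((D+k)m))$ around $\ve\omega/2$ then satisfies them as they stand. After $f\log2m$ steps, the ellipsoid is too small to contain such a cube.

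\emph{Finding a count vector that passes.} This is Lenstra's algorithm with a separation oracle called only at integer points (see~\cite{Basu}). Keep an ellipsoid containing $\ve\nu^*$. While its lattice width exceeds a suitable function of $D$, the flatness theorem provides an integer point in the concentric copy shrunk by the factor $2D$. Test this point, where points outside $[0,m]^D$ give trivial cuts. A cut reduces the volume by a factor depending only on $D$. After $f\log2m$ cuts the lattice width is bounded, and we recurse on the boundedly many lattice hyperplanes that meet the ellipsoid. Since $\ve\nu^*$ is never cut off, some $\ve\nu$ passes.

\emph{Rounding.} The convex combination found for $\ve\nu$ assigns each $i$ fractionally to its returned points. Pass to a basic solution with the same average profile. Then at most $D+k$ indices are split, each among at most $D+k+1$ points. Keep the choices of all other indices. For the split ones, try all choices among these points and the stored points. We claim that some choice has a sum within $\eta/2$ of $\ve p$.

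By the integrality of flows, the fractional assignment is a convex combination of selections whose counts are roundings of the fractional counts. The selections with counts different from $\ve\nu$ have total weight at most $4\gamma$. After discarding them and renormalizing, the average sum is within $4\gamma+32\gamma(D+k)\le\eta/4$ of $\ve p$. By Carath\'eodory's theorem, $k+1$ selections suffice. We merge them two at a time, with error at most $8k\zeta$ per merge. The total error of at most $8k^2\zeta\le\eta/4$ then proves the claim.

So consider two selections with counts $\ve\nu$ and weights $1-\lambda$ and $\lambda$. View each split index as an arc from its first cube to its second. The arcs of each type form an Eulerian digraph, and hence decompose into cycles. List the indices cycle by cycle, in cyclic order, and represent them by consecutive unit intervals. The \emph{offset} of a point is its difference from the center of its cube. For fixed counts, the sum of the points is a constant plus the sum of the offsets. Give each unit interval the constant density ``second offset minus first offset'', which has norm at most $\zeta$.

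Apply the Stromquist--Woodall theorem to the positive and negative parts of the $k$ coordinates of this density. We get at most $2k$ intervals that carry exactly a $\lambda$-fraction of its integral. Round their endpoints to integers, at an error of at most $4k\zeta$. Use the second selection inside the intervals and the first outside. Whole cycles preserve the counts, and at most $4k$ paths remain. For each path, reassign its last index to its stored point in the first cube of the path. This point exists because all indices of a cycle have the same type. The counts are now $\ve\nu$ again, at a further error of at most $4k\zeta$.
\end{proof}

\subsection{Putting It Together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $J$, $B$, $V$, $Z$ and a vertex $\ve y$ of $K$. The set $Q$ lies in the $Z$-ball of radius $2$ around $M\ve y^B$. Cover this ball by at most $\lceil4/\delta\rceil^k$ cubes of side $\delta$ in $Z$-coordinates. For each cube, attempt the following steps.
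\begin{enumerate}
\item Recursively find a $2\tau$-solution of $J$ with load $\ve b^0-\hat{\ve p}$, for some $\hat{\ve p}$ in the cube.
\item Use Lemma~\ref{lem:select} to find a $2\tau$-solution of $B$ whose load $\ve p$ satisfies $\|\ve p-\hat{\ve p}\|_V\le\eta$. Here we work in $V$-coordinates. The set $S_i$ consists of the vectors $M(\ve x-\ve y)^i$ of norm at most $4$, where $\ve x$ is a $\tau$-solution of brick $i$. The oracle is a recursive call on brick $i$, which returns a $2\tau$-solution.
\item Recursively find a $4\tau$-solution of $J$ with load exactly $\ve b^0-\ve p$. Output it together with the solution of Step~2.
\end{enumerate}
Any output is an $\eps$-solution. If the system is feasible, consider a cube containing $\ve p^\circ$. Step~1 succeeds by Lemma~\ref{lem:bulk}(i), and Step~2 by Lemma~\ref{lem:bulk}(iii). Step~3 succeeds by Lemma~\ref{lem:bulk}(ii) and Lemma~\ref{lem:absorb} with $\ve e=\hat{\ve p}-\ve p$.

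By (C1) and (C2), every recursive call is on an $(h-1,f)$-structured system, where $f=f(h,k,\eps)$. We next control the encoding lengths. The coordinates of a vertex of a system of length $L$ have a common denominator and $O(L)$ bits each. So the frame vectors, which come from vertices of $K$, have length $fL$. After every call, and after Step~2, fix the nearest integers to the integer variables. Replace the point found by a vertex of the linear program that expresses the requirements of that call or step. Then $\hat{\ve p}$ and $\ve p$ have length $fL$, and so does every recursive instance.

Each brick occurs in at most $f\cdot(\log L)^f$ calls. The total number of variables in all instances therefore grows by at most such a factor per level. Over $h$ levels there are at most $f\cdot(\log L)^f\,n\le fL^2$ calls. Each takes time $f\poly(L)$ apart from its own recursive calls. Section~\ref{sec:opt} completes the proof.
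\end{proof}

\section{Small Tolerances}\label{sec:small}
For Theorem~\ref{thm:fptas} we can afford inverse polynomial precision, and a direct argument suffices. A \emph{circuit} of $A$ is a non-zero kernel vector of inclusion-minimal support. If $\td_D(A)\le d$, then every circuit has at most $\chi=2^d$ non-zero entries. Indeed, a circuit lies in one connected component. After the root row of that component is deleted, the kernel vectors within its support form a space of dimension at most two. So it is a combination of at most two circuits of a matrix of smaller treedepth.

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
By Section~\ref{sec:opt}, it suffices to treat a system with a solution $\ve x^*$ and dual treedepth at most $d$. Replace $[l_j,u_j]$ by the exact range of $x_j$ over the relaxation, and eliminate the fixed variables. Put $w_j=u_j-l_j>0$. Let $\ve y$ be the average of $2n$ points of the relaxation that attain these bounds. Then $y_j$ is at distance at least $w_j/(2n)$ from both of its bounds.

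\emph{A nearly integral interior point.} Write $\ve y-\ve x^*$ as a sum of at most $n$ circuits $\ve g_p\sqsubseteq\ve y-\ve x^*$. Let $P=\lceil2n/\eps\rceil^\chi$. By Dirichlet's approximation theorem there are $q_p\in[P]$ such that $(q_p/P)\ve g_p$ is $\eps/(2n)$-integral. Then $\ve x^\circ=\ve x^*+\sum_p(q_p/P)\ve g_p$ is an $(\eps/2)$-solution. Each coordinate has moved at least a $1/P$ fraction of the way from $x_j^*$ to $y_j$, and not beyond $y_j$. So $x_j^\circ$ is at distance at least $w_j/(2nP)$ from both bounds.

\emph{A well-conditioned basis.} Write the equations as $x_i=b'_i-\sum_jT_{ij}x_j$, where $i$ ranges over the basic and $j$ over the non-basic variables. Pivot as long as $|T_{ij}|w_j>2w_i$ for some $i,j$. Each pivot more than doubles the absolute determinant of the basis with its columns scaled by the $w_j$. So there are only polynomially many pivots.

Let $H$ be the bipartite graph of the non-zero entries of $T$. Its non-basic vertices have degree less than $\chi$, so $H$ is $\chi$-degenerate. Consider an induced path that starts and ends at non-basic vertices. Force all non-basic variables off the path, and all basic variables on it, to be zero. The remaining kernel is one-dimensional, so it is spanned by a circuit. This circuit is non-zero on every non-basic vertex of the path, so the path has at most $\chi$ of them. Graphs of bounded degeneracy without long induced paths have bounded treedepth~\cite[Chapter~6]{NO}. Hence $\td(H)\le f(d)$.

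\emph{Discretization.} Put $\Gamma=4n^2P$. A \emph{signature} for a non-basic $j$ consists of integers $|\alpha_{ij}|\le2\Gamma$ and $0\le\beta_{ij}<\Gamma$, for all $i$ with $T_{ij}\ne0$. A value $\xi\in[l_j,u_j]$ \emph{fits} the signature if it is within $\eps/2$ of an integer in case $j\in I$, and if for all these $i$
\[
\Bigl|\frac{T_{ij}(\xi-l_j)}{w_i}-\frac{\alpha_{ij}}\Gamma\Bigr|\le\frac1\Gamma\qquad\text{and}\qquad\operatorname{dist}\Bigl(T_{ij}\xi-\frac{\beta_{ij}}\Gamma,\ \Z\Bigr)\le\frac1\Gamma .
\]
Each $x_j^\circ$ fits some signature. For each of the $\Gamma^{O(\chi)}$ signatures, Lenstra's algorithm finds a fitting value or discards the signature. We now seek one remaining signature for each $j$ such that every basic $i$ satisfies
\begin{align*}
b'_i-\sum_jT_{ij}l_j-\frac{w_i}\Gamma\sum_j\alpha_{ij}&\in\Bigl[l_i+\frac{nw_i}\Gamma,\ u_i-\frac{nw_i}\Gamma\Bigr],\\
\operatorname{dist}\Bigl(b'_i-\frac1\Gamma\sum_j\beta_{ij},\ \Z\Bigr)&\le\frac{3\eps}4\qquad\text{if }i\in I .
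\end{align*}
For fitting values, the first expression estimates $x_i$ up to $nw_i/\Gamma$, and the second estimates $\operatorname{dist}(x_i,\Z)$ up to $n/\Gamma$. We have $2n/\Gamma=1/(2nP)$ and $n/\Gamma\le\eps/4$. So the signatures of $\ve x^\circ$ qualify. Conversely, values fitting any qualifying choice extend to an $\eps$-solution.

The choice of signatures is an integer program. It has a binary variable for each signature, one row for each $j$, and at most two rows, with integer auxiliary variables, for each $i$. Its coefficients are at most $2\Gamma$ in absolute value. Take a treedepth decomposition of $H$, and move the rows of each $i$ up to the highest vertex among $i$ and its neighbors. This shows that the dual treedepth is at most $(2\chi+1)\td(H)$. Integer programs with coefficients at most $a$ and dual treedepth $d'$ can be solved in time $(2a)^{f(d')}$ times a polynomial~\cite{EHK}. This gives the stated bound.
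\end{proof}

\section{Hardness Results}
\subsection{Primal Treedepth and Dual Paths}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from positive 1-in-3-SAT. Assign to the variables the smallest distinct primes that are at least $13$, and let $\Pi$ be their product. For a clause, let $m$ be the product of its three primes. Let $S$ be the set of the three residues modulo $m$ that are $1$ modulo one of these primes and $0$ modulo the other two. Call an integer \emph{good} if its residue lies in $S$ for every clause. The formula is satisfiable if and only if $[0,\Pi]$ contains a good integer.

Fix a clause and a residue $r\notin S$, and choose $a$ uniformly modulo $m$. For $s\in S$, the number $a(s-r)/m$ is uniform modulo $1$ on the multiples of $1/q$, for some $q\ge13$. So its distance to $\Z$ is less than $1/8$ with probability at most $1/4+1/13<1/3$. Hence some $a\in[m-1]$ gives distance at least $1/8$ for all three $s\in S$, and we find it by enumeration.

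Doing this for all clauses and residues gives polynomially many pairs $(\alpha_i,\beta_i)=(a/m,ar/m)$ with $0<\alpha_i<1$. If $X$ is good, then $\operatorname{dist}(\alpha_iX-\beta_i,\Z)\ge1/8$ for all $i$. If $X$ is not good, then $\alpha_iX-\beta_i\in\Z$ for some $i$. Consider the system
\[
\alpha_ix-y_i-s_i=\beta_i,\qquad x\in\Z\cap[0,\Pi],\qquad y_i\in\Z\cap[-2\Pi,2\Pi],\qquad s_i\in[\tfrac18,\tfrac78].
\]
A good integer gives a solution. Conversely, take a $\frac1{20}$-solution, and let $X$ be the integer nearest to $x$. Then each $\alpha_iX-\beta_i$ is within $\frac1{10}$ of $\Z+[\frac18,\frac78]$, so it is not an integer. Thus $X$ is good.

Deleting $x$ from the primal graph leaves disjoint edges, so $\td_P(A)\le3$. For the second claim, put $E_0=x$ and $E_i=(y_i+s_i+\beta_i)/\alpha_i$. The rows $E_{i-1}=E_i$ describe the same polytope, and their dual graph is a path.
\end{proof}

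\subsection{The Dependence on the Tolerance}
\begin{proof}[Proof of Lemma~\ref{lem:w1}]
Bin packing with unary item sizes $a_i$ is W[1]-hard in the number $k$ of bins~\cite{JKMS}. Its assignment formulation has one row per item and one row per bin, with integer slack variables. It has dual treedepth at most $k+1$. If $\eps<1/(k+1+\sum_ia_i)$, then rounding an $\eps$-solution changes each row by less than $1$. As the data are integral, the rounded point is an exact solution.
\end{proof}

\begin{remark}
We have not tried to optimize the function $f$ in Theorem~\ref{thm:main}, and our proof gives a tower of exponentials. Two further questions remain open. Can the guarantee of Corollary~\ref{cor:aug} be reached in time $f(\td_D(A),\eps)\poly(L)$? Can its additive error in the cost be removed? The algorithm of Theorem~\ref{thm:main} does not settle the first question, because it may spend its tolerance on many variables of the same row.
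\end{remark}

\end{document}
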